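\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thm_fusion}}
\newtheorem*{thmB}{Theorem \ref{thm_chiral}}
\newtheorem*{thmC}{Theorem \ref{thm_isotope}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}{Problem}
\newtheorem{idea}[prob]{Idea}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
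\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Isospectral VOAs and Time Reversal]{Isospectral Vertex Operator Algebras and\\Time Reversal of Modular Tensor Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the characters of all irreducible modules of a strongly rational vertex operator algebra do not determine its modular tensor category. They determine neither the fusion rules nor whether the category is time-reversal invariant. Even when the modular data are given as well, arbitrarily many categories can occur.

As an application, we obtain a Chern-Simons theory with finite gauge group whose higher Gauss sums are all real, also when weighted by Frobenius-Schur indicators, but whose modular data are not time-reversal invariant. Hence the Gauss sum criterion of Geiko and Moore, which was recently found to fail, cannot be repaired by such weights, as had been proposed.
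\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

The modules of a strongly rational vertex operator algebra $\V$ form a modular tensor category $\Rep(\V)$ \cite{Hua08}. Together with the central charge $c$, this category is called the \emph{genus} of $\V$ \cite{Hoe03}. Much easier to compute are the characters
\[
\ch M=\tr_M q^{L_0-c/24}
\]
of the irreducible modules $M$. We call two strongly rational vertex operator algebras \emph{isospectral} if they have the same central charge and there is a bijection between their irreducible modules that preserves characters.

Classification programmes for rational conformal field theories often proceed by listing the possible characters (see \cite{MMS88} and, most recently, \cite{WHL26}). It is therefore natural to ask what is lost in doing so.

\begin{prob}\label{prob_hear}
Do isospectral vertex operator algebras lie in the same genus? Do they at least have the same modular data, or the same fusion rules?
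\end{prob}

We know of no printed source for this question, nor of an answer. Milnor's lattices $E_8\oplus E_8$ and $D_{16}^+$ \cite{Mil64} give isospectral vertex operator algebras, but both have the trivial category of modules. Mignard and Schauenburg \cite{MS21} found inequivalent modular tensor categories with the same modular data. These are realised by vertex operator algebras \cite{EG22}, but that does not compare the characters.

\medskip

A related problem concerns a single modular tensor category $\cC$. It is called \emph{time-reversal invariant} if it is braided equivalent to its reverse $\cC^\rev$. For unitary $\cC$ this forces all higher Gauss sums $\sum_X d_X^2\theta_X^n$ to be real. Geiko and Moore \cite{GM24} proved the converse for pointed categories and conjectured it for Chern-Simons theories with compact gauge group. Berean-Dutcher, C\'ordova, Parra-Martinez, Tuddenham and Zhu \cite{BCPTZ26} recently found counterexamples. They proposed a refined criterion (Conjecture~1 in \cite{BCPTZ26}) that involves Gauss sums weighted by the second Frobenius-Schur indicator $\nu_2$.

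\begin{prob}\label{prob_time}
Is the reality of the higher Gauss sums, with and without weights $\nu_2$, sufficient for the time-reversal invariance of a Chern-Simons theory, or at least of its modular data?
\end{prob}

We answer all questions in Problems~\ref{prob_hear} and~\ref{prob_time} in the negative. The examples come from one construction.

\begin{idea}\label{idea}
Let a finite group $G$ act on a holomorphic vertex operator algebra by freely permuting tensor factors. The characters of the orbifold then retain very little of the structure of $G$. Tensor with a lattice vertex operator algebra on which $G$ acts through an abelian quotient $\phi$. For suitable $G$, changing $\phi$ changes the category of the orbifold but not its characters.
\end{idea}

The first half adapts a classical device behind the isospectrality constructions of Gassmann and Sunada \cite{Sun85}: isomorphic groups that act freely on the same finite set are conjugate in its symmetric group. On the categorical side, the second half is a form of zesting, which was related to the examples of \cite{MS21} in \cite{DKP21}.

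\subsection{Extended Outline}

In Section~\ref{sec_cat} we define modular tensor categories $\cM(G,\phi)$ by condensation and show that they are twisted Drinfeld doubles of $G$, i.e.\ Chern-Simons theories with gauge group $G$. In Section~\ref{sec_voa} we realise them by orbifolds $\V(G,\phi)$ of holomorphic lattice vertex operator algebras and give a formula for the characters.

In Section~\ref{sec_three} we apply this to certain groups of exponent $3$ and obtain the two main results.

\begin{thmA}
There are isospectral strongly rational vertex operator algebras with nonisomorphic fusion rules.
\end{thmA}

\begin{thmB}
There are isospectral strongly rational vertex operator algebras $\V$ and $\V'$ such that $\Rep(\V)$ is time-reversal invariant, while the modular data of $\Rep(\V')$ are not. Both categories are twisted Drinfeld doubles of the same group of order $3^{14}$.
\end{thmB}

It follows that all Gauss sums of $\Rep(\V')$ are real, for any real weight depending on $d_X$ and $\nu_2(X)$ (Corollary~\ref{cor_gauss}). This settles Problem~\ref{prob_time}.

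In Section~\ref{sec_frob} we show that characters and modular data together still do not suffice.

\begin{thmC}
For every $n$ there are $n$ strongly rational vertex operator algebras that have the same central charge and, under one labelling of their irreducible modules, the same characters and the same modular data, but whose categories of modules are pairwise inequivalent as braided tensor categories.
\end{thmC}

The categories in this last theorem are those of \cite{MS21}; what we add is the equality of the characters. The theorem is also close to the observation of Johnson-Freyd \cite{JF21} that Galois conjugation of a holomorphic vertex operator algebra multiplies the anomaly of a group action by a square.

Our examples have very large central charge, and we have not tried to reduce it. All our categories are Drinfeld centres, so we leave open whether the characters determine the Witt class.

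\subsection{Notation}

The base field is $\C$, and $\e(x)=e^{2\pi i x}$. For an element $g$ of a finite group $G$, we write $g^G$ for its conjugacy class and $C(g)$ for its centraliser. Irreducible representations are identified with their characters, and $1$ is the trivial one.

\subsection{Preliminaries}\label{sec_prel}

All modular tensor categories in this text have positive quantum dimensions $d_X$. Such a spherical structure is unique, so braided equivalences preserve it. The \emph{modular data} are the twists $\theta_X$ and the traces $s_{X,Y}$ of the double braidings. They are \emph{time-reversal invariant} if there is a permutation $X\mapsto\bar X$ of the simple objects that fixes the unit and satisfies
\[
\theta_{\bar X}=\overline{\theta_X},\qquad s_{\bar X,\bar Y}=\overline{s_{X,Y}}.
\]
By the Verlinde formula, such a permutation preserves the fusion rules. A braided equivalence $\cC\cong\cC^\rev$ induces one.

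For a positive-definite, even lattice $K$, the lattice vertex operator algebra $\V_K$ has the irreducible modules $\V_{K+x}$ with $x\in\Gamma=K^*\!/K$. They form the pointed category $\Vect_\Gamma^Q$ with twist $Q(x)=\e(\langle x,x\rangle/2)$ and double braiding $B(x,y)=\e(\langle x,y\rangle)$ \cite{DL93}. We write $\C_x$ for its simple objects.

\begin{ex}\label{ex_lattice}
Let $p$ be an odd prime and $v\in E_8$ with $\langle v,v\rangle=2u$ and $p\nmid u$. Set
\[
K_v=\{w\in E_8\mid\langle v,w\rangle\in p\Z\}.
\]
This sublattice has index $p$ and does not contain $v$, and its dual is $E_8+\Z v/p$. Hence $\Gamma\cong\Z_{p^2}$ is generated by $v/p$, with $Q(x)=\e(ux^2/p^2)$ and $E_8/K_v=p\Gamma$.
\end{ex}

\section{Condensations with Varying Equivariant Structure}\label{sec_cat}

In this section, we construct the categories that appear in our examples.

Fix a positive-definite, even, unimodular lattice $L$ (possibly zero) and a sublattice $K$ of finite index, with discriminant form $(\Gamma,Q)$. The subgroup $I=L/K$ of $\Gamma$ is isotropic and satisfies $I^\perp=I$. Let $G$ be a finite group and
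\[
\phi\colon G\to\Gamma/I
\]
a surjective homomorphism. Every $\lambda\in I$ defines a linear character $\lambda_\phi(g)=B(\lambda,\phi(g))$ of $G$, and $\lambda\mapsto\lambda_\phi$ is injective.

The simple objects of the Drinfeld centre $\cZ(\Vect_G)$ are the pairs $(g,\pi)$ with $\pi\in\Irr(C(g))$, up to conjugation. They have dimension $|g^G|\pi(1)$ and twist $\pi(g)/\pi(1)$. For a linear character $\mu$ of $G$ we have $(1,\mu)\otimes(g,\pi)=(g,\mu\pi)$, with double braiding $\mu(g)$.

The summands of
\[
A_\phi=\bigoplus_{\lambda\in I}(1,\lambda_\phi^{-1})\boxtimes\C_\lambda\ \in\ \cZ(\Vect_G)\boxtimes\Vect_\Gamma^Q
\]
form a group of invertible objects with trivial twist. So $A_\phi$ has a structure of a connected \'etale algebra, which is unique up to isomorphism.

\begin{defi}
We denote by $\cM(G,\phi)$ the modular tensor category of local $A_\phi$-modules.
\end{defi}

The group $I$ acts freely on the simple objects $(g,\pi)\boxtimes\C_x$, so the simple $A_\phi$-modules are the modules induced from them. The induced module is local if and only if $B(\lambda,x)=\lambda_\phi(g)$ for all $\lambda\in I$, which means that $x$ lies in the coset $\phi(g)$. Thus the simple objects of $\cM(G,\phi)$ are
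\begin{equation}\label{eq_simple}
[g,\pi,x]\quad\text{with }x\in\phi(g),\qquad\text{where}\quad[g,\pi,x]=[g,\pi\lambda_\phi^{-1},x+\lambda].
\end{equation}
Induction is a ribbon functor on the centraliser of $A_\phi$. Therefore
\begin{equation}\label{eq_data}
\begin{gathered}
d_{[g,\pi,x]}=|g^G|\pi(1),\qquad\theta_{[g,\pi,x]}=\frac{\pi(g)}{\pi(1)}\,Q(x),\\
s_{[g,\pi,x],[h,\rho,y]}=s_{(g,\pi),(h,\rho)}\,B(x,y).
\end{gathered}
\end{equation}
Moreover, $(g,\pi)\mapsto[g,\pi,0]$ is a fully faithful braided tensor functor on the subcategory of $\cZ(\Vect_G)$ supported on $\ker\phi$.

\begin{prop}\label{prop_DW}
There is a $3$-cocycle $\omega$ on $G$ with $\cM(G,\phi)\cong\cZ(\Vect_G^\omega)$.
\end{prop}

\begin{proof}
We use Theorem~5.1 of \cite{GLM24} (see also \cite{BJLP19}). It concerns a braided $G$-crossed extension $\cC$ of a braided tensor category $\mathcal{B}$ and a $G$-equivariant commutative algebra $A$ in $\mathcal{B}$. It states that the local $A$-modules in the equivariantisation of $\cC$ form the equivariantisation of a braided $G$-crossed extension of $\mathcal{B}_A^\loc$.

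Take $\mathcal{B}=\Vect_\Gamma^Q$ and $\cC=\Vect_G\boxtimes\mathcal{B}$. Then $A_\phi$ is the algebra $A=\bigoplus_{\lambda\in I}\C_\lambda$ with the equivariant structure defined by $\phi$. As $I^\perp=I$, we have $\mathcal{B}_A^\loc=\Vect$. The braided $G$-crossed extensions of $\Vect$ are the categories $\Vect_G^\omega$, and their equivariantisations are the $\cZ(\Vect_G^\omega)$.
\end{proof}

\begin{lem}\label{lem_sym}~
\begin{enumerate}[label=(\alph*)]
\item We have $\cM(G,\phi)\cong\cM(G,-\phi)\cong\cM(G,\phi\alpha)$ for all $\alpha\in\Aut(G)$.
\item If $\tau\in\Aut(\Gamma)$ satisfies $Q\circ\tau=Q^{-1}$ and $\tau(I)=I$, then $\cM(G,\phi)^\rev\cong\cM(G,-\tau\phi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since the algebra structures are unique, it suffices to match the underlying objects. The isometry $-1$ of $\Gamma$ maps $A_\phi$ to $A_{-\phi}$, and pullback along $\alpha$ maps it to $A_{\phi\alpha}$. This proves (a).

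Inversion in $G$ gives a braided equivalence $\cZ(\Vect_G)^\rev\cong\cZ(\Vect_G)$ with $(g,\pi)\mapsto(g^{-1},\pi)$. The map $\tau$ gives a braided equivalence $(\Vect_\Gamma^Q)^\rev\cong\Vect_\Gamma^Q$. Their product maps $A_\phi$ to $\bigoplus_\lambda(1,\lambda_\phi^{-1})\boxtimes\C_{\tau\lambda}$. This is $A_{-\tau\phi}$, because $B(\lambda,\phi(g))=B(\tau\lambda,-\tau\phi(g))$.
\end{proof}

\section{Orbifolds by Free Permutations}\label{sec_voa}

In this section, we realise $\cM(G,\phi)$ for solvable $G$ by a vertex operator algebra whose characters are easy to control, as described in Idea~\ref{idea}.

\subsection{Holomorphic Orbifolds}

A vertex operator algebra is \emph{strongly rational} if it is simple, rational, $C_2$-cofinite, self-contragredient and of CFT-type. A strongly rational $\cP$ is \emph{holomorphic} if $\Rep(\cP)=\Vect$. It then has a unique irreducible $g$-twisted module $\cP(g)$ for every automorphism $g$ of finite order \cite{DLM00}.

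In our convention, the modes of a vector $v$ with $gv=\e(r)v$ shift the weights of $\cP(g)$ by $r$ modulo $\Z$. An operator $h$ on $\cP(g)$ \emph{implements} an automorphism $h$ of $\cP$ if it commutes with $L_0$ and $hY(v,z)h^{-1}=Y(hv,z)$. Thus $\e(L_0)$ implements $g$.

We collect the results from orbifold theory that we need.

\begin{thm}\label{thm_known}
Let $\cP$ be holomorphic and $G<\Aut(\cP)$ finite and solvable. Assume that $\cP(g)$ has only positive weights for $g\neq1$.
\begin{enumerate}[label=(\alph*)]
\item The fixed-point subalgebra $\cP^G$ is strongly rational \cite{CM16}.
\item Suppose that each $C(g)$ is implemented on $\cP(g)$ by a linear representation. Then the spaces $\cP_{g,\pi}=\Hom_{C(g)}(\pi,\cP(g))$, for $g$ up to conjugacy and $\pi\in\Irr(C(g))$, are the distinct irreducible $\cP^G$-modules. Their quantum dimensions are $|g^G|\pi(1)$ \cite{DRX17}.
\item There is a class $\omega\in H^3(G,\C^\times)$, the anomaly, with $\Rep(\cP^G)\cong\cZ(\Vect_G^\omega)$. The equivalence extends the identification of the $\cP^G$-submodules of $\cP$ with representations of $G$ \cite{Kir02,McR21,DNR21}.
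\item The anomaly of the diagonal action on a tensor product is the product of the anomalies \cite{EG22}.
\end{enumerate}
\end{thm}

\subsection{Trace Functions}

Let $\W$ be the vertex operator algebra of the lattice $E_8^3$. It is holomorphic of central charge $24$. For a finite, solvable group $G$ we set
\[
\cP=(\W^{\otimes G})^{\otimes|G|}=\W^{\otimes m},\qquad m=|G|^2,
\]
where $G$ acts by the regular permutation action on each copy of $\W^{\otimes G}$. So $G$ permutes the $m$ factors freely. The twisted modules have positive weights, as we recall below. Since $|G|$ annihilates $H^3(G,\C^\times)$, Theorem~\ref{thm_known} gives
\[
\Rep(\cP^G)\cong\cZ(\Vect_G).
\]

For each divisor $k$ of $|G|$, fix a permutation $\sigma_k\in S_m$ all of whose cycles have length $k$. Then $\cP(\sigma_k)=T_k^{\otimes m/k}$, where $T_k$ is the twisted module of $\W^{\otimes k}$ for a $k$-cycle. The weights of $T_k$ lie in $k-\frac1k+\frac1k\Z_{\geq0}$ \cite{BDM02}.

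The centraliser $\Z_k\wr S_{m/k}$ of $\sigma_k$ is therefore implemented on $\cP(\sigma_k)$ by a linear representation: each cycle acts by $\e(L_0)$ on its own factor, and $S_{m/k}$ permutes the factors. An element $g\in G$ of order $k$ is conjugate to $\sigma_k$ in $S_m$, and we transport this representation to $\cP(g)$. In particular, $g$ itself acts as $\e(L_0)$. The trace functions
\[
f_{g,h}=\tr_{\cP(g)}h\,q^{L_0-c/24},\qquad h\in C(g),
\]
depend only on the $S_m$-conjugacy class of the pair $(g,h)$, and
\begin{equation}\label{eq_chP}
\ch\cP_{g,\pi}=\frac{1}{|C(g)|}\sum_{h\in C(g)}\overline{\pi(h)}\,f_{g,h}.
\end{equation}

\begin{lem}\label{lem_free}
Let $(g,h)$ and $(g',h')$ be commuting pairs in solvable groups of the same order. If $g\mapsto g'$, $h\mapsto h'$ extends to an isomorphism $\langle g,h\rangle\to\langle g',h'\rangle$, then $f_{g,h}=f_{g',h'}$.
\end{lem}

\begin{proof}
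Any two free actions of a finite group on $m$ points are isomorphic. So the two pairs are conjugate in $S_m$.
\end{proof}

\subsection{Adding a Lattice Factor}

Let $K\subset L$ and $\phi$ be as in Section~\ref{sec_cat}. We let $g\in G$ act on $\V_L=\bigoplus_{\lambda\in I}\V_{K+\lambda}$ by the scalar $\lambda_\phi(g)$ on $\V_{K+\lambda}$, and define
\[
\V(G,\phi)=(\cP\otimes\V_L)^G=\bigoplus_{\lambda\in I}\cP_{1,\lambda_\phi^{-1}}\otimes\V_{K+\lambda}.
\]
It is strongly rational by Theorem~\ref{thm_known}(a). Its central charge depends only on $|G|$ and $L$.

\begin{prop}\label{prop_voa}
We have $\Rep(\V(G,\phi))\cong\cM(G,\phi)$. The irreducible modules are
\begin{equation}\label{eq_modules}
M_{g,\pi,x}=\bigoplus_{\lambda\in I}\cP_{g,\pi\lambda_\phi^{-1}}\otimes\V_{K+x+\lambda},\qquad x\in\phi(g),
\end{equation}
with the same identifications as in \eqref{eq_simple}. The module $M_{g,\pi,x}$ has quantum dimension $|g^G|\pi(1)$.
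\end{prop}

\begin{proof}
By construction, $\V(G,\phi)$ is a simple-current extension of $\cP^G\otimes\V_K$. Its modules are the local modules over the corresponding algebra \cite{HKL15,CKM24}. This algebra is $A_\phi$ or $A_{-\phi}$, depending on whether $\cP_{1,\mu}$ is identified with $\mu$ or its dual in Theorem~\ref{thm_known}(c). By Lemma~\ref{lem_sym}, both give the same category.

For a linear character $\mu$, the modes of $\cP_{1,\mu}$ map the $\pi$-isotypic part of $\cP(g)$ nontrivially to the $\mu\pi$-isotypic part. As $\cP_{1,\mu}$ is invertible, its fusion product with $\cP_{g,\pi}$ is $\cP_{g,\mu\pi}$. Since $g$ acts as $\e(L_0)$, the twist of $\cP_{g,\pi}$ is $\pi(g)/\pi(1)$, so its double braiding with $\cP_{1,\mu}$ is $\mu(g)$. The derivation of \eqref{eq_simple} now applies verbatim, and \eqref{eq_modules} is the module induced from $\cP_{g,\pi}\otimes\V_{K+x}$.
\end{proof}

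\section{Example: Groups of Exponent 3}\label{sec_three}

In this section, we prove the two main results. We use groups whose centralisers are as small as possible, so that the characters see almost nothing of the group or of $\phi$.

\subsection{The Groups}

Let $E=\F_3^5$, with basis $e_1,\dots,e_5$ and dual basis $x_1,\dots,x_5$. We call a subspace $R\subset\Lambda^2E$ \emph{admissible} if it contains no nonzero element of the form $v\wedge w$. For admissible $R$, put $Z=\Lambda^2E/R$, and let $G_R=E\times Z$ with the product
\[
(v,z)(w,z')=(v+w,\,z+z'+\tfrac12v\wedge w).
\]
This group has exponent $3$, and the commutator of $(v,z)$ and $(w,z')$ is the class of $v\wedge w$. By admissibility, it vanishes only if $v$ and $w$ are linearly dependent. Hence $Z$ is both the centre and the commutator subgroup, and
\begin{equation}\label{eq_cent}
C(g)=\langle g\rangle\times Z,\qquad|g^{G_R}|=3^4\qquad\text{for all }g\notin Z.
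\end{equation}

Using $\e(\cdot/3)$, we identify the linear characters of $G_R$ with $E^*$, and the characters of $Z$ with the alternating forms $\chi\in\Lambda^2E^*$ that annihilate $R$. The representation theory is that of finite Heisenberg groups. If $\chi$ has rank $2k$, there are $3^{5-2k}$ irreducible representations with central character $\chi$, all of degree $3^k$. Each of them is fixed by tensoring with $\mu\in E^*$ if and only if $\mu$ vanishes on the radical of $\chi$.

\begin{lem}\label{lem_degrees}
The number of irreducible representations of $G_R$ of each degree depends only on $\dim R$.
\end{lem}

\begin{proof}
There are $3^5$ linear characters. Let $n_1$ and $n_2$ be the numbers of irreducible representations of degree $3$ and $9$. Summing the squares of the degrees, and counting conjugacy classes by \eqref{eq_cent}, we obtain
\[
3^5+9n_1+81n_2=3^5|Z|,\qquad 3^5+n_1+n_2=|Z|+(3^5-1)|Z|/3^4.
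\]
These equations determine $n_1$ and $n_2$ from $|Z|=3^{10-\dim R}$.
\end{proof}

\subsection{Isospectrality}

\begin{prop}\label{prop_iso}
Fix $K\subset L$. Let $R$ and $R'$ be admissible of the same dimension, and let $\phi\colon G_R\to\Gamma/I$ and $\phi'\colon G_{R'}\to\Gamma/I$ be surjective. Then there is a bijection between the irreducible modules of $\V(G_R,\phi)$ and $\V(G_{R'},\phi')$ that preserves characters and quantum dimensions.
\end{prop}

\begin{proof}
Write $G=G_R$. We list the characters of $\V(G,\phi)$ in terms that depend only on $\dim R$ and on $K\subset L$.

By Lemma~\ref{lem_free}, the functions $f_{1,h}$ with $h\neq1$ all equal one function $b$. For $g\neq1$, the function $f_{g,g^j}$ depends only on $j$, and the $f_{g,h}$ with $h\notin\langle g\rangle$ all equal one function $b'$. Set
\[
a=f_{1,1}-b,\qquad a_\zeta=\sum_{j=0}^2\zeta^{-j}(f_{g,g^j}-b')\quad\text{for }\zeta^3=1.
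\]
The functions $a,a_\zeta,b,b'$ depend only on $|G|$. With $\zeta=\pi(g)/\pi(1)$, equation \eqref{eq_chP} becomes
\begin{equation}\label{eq_deg}
\ch\cP_{1,\pi}=\frac{\pi(1)}{|G|}\,a+\delta_{\pi,1}\,b,\qquad
\ch\cP_{g,\pi}=\frac{\pi(1)}{|C(g)|}\,a_\zeta+\delta_{\pi,1}\,b'\quad(g\neq1).
\end{equation}
We insert this into \eqref{eq_modules}.

\emph{Central elements.} For $g\in Z$ we have $\phi(g)=0$. The modules are the $M_{g,\pi,0}$ with $\pi\in\Irr(G)$, of quantum dimension $\pi(1)$. As $\lambda_\phi(g)=1$, we find for $g\neq1$
\[
\ch M_{g,\pi,0}=\frac{\pi(1)}{|G|}\,a_\zeta\ch\V_L+
\begin{cases}
b'\ch\V_{K+\lambda}&\text{if }\pi=\lambda_\phi\text{ for some }\lambda\in I,\\
0&\text{otherwise.}
\end{cases}
\]
For $g=1$ the same holds with $a,b$ in place of $a_\zeta,b'$.

For each $g$ there are $3^5$ linear characters $\pi$. All of them have $\zeta=1$, and each $\lambda\in I$ occurs for exactly one of them. A nonlinear $\pi$ has a nontrivial central character, so $\zeta$ takes each value $|Z|/3$ times as $g$ runs through $Z$. By Lemma~\ref{lem_degrees}, this part of the list is independent of $\phi$ and depends on $R$ only through $\dim R$.

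\emph{Noncentral elements.} Fix once and for all a representative in $\Gamma$ of each coset of $I$. Let $g\notin Z$, and let $x$ be the representative of $\phi(g)$. By \eqref{eq_cent}, the irreducible characters of $C(g)$ are the pairs $\pi=(\zeta,\chi)$, where $\zeta=\pi(g)$ and $\chi$ is a character of $Z$. The restriction of $\lambda_\phi$ to $C(g)$ is $(B(\lambda,x),1)$. Hence
\[
\ch M_{g,\pi,x}=\sum_{\lambda\in I}\Bigl(\frac{a_{\zeta B(\lambda,x)^{-1}}}{3|Z|}+\delta_{\chi,1}\,\delta_{\zeta,B(\lambda,x)}\,b'\Bigr)\ch\V_{K+x+\lambda},
\]
and the quantum dimension is $3^4$. So the contribution of the class of $g$ depends only on $\phi(g)$.

The map $\phi$ factors through $E$, and there are $|Z|/3^4$ classes over each nonzero $v\in E$. The number of nonzero $v$ with a given image is the same for all surjections $E\to\Gamma/I$. This proves the claim.
\end{proof}

\subsection{Fusion Rules}

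We now show that the fusion rules retain more of $R$. For an invertible object $J$ of $\cM(G_R,\phi)$, let $N(J)$ be the number of simple objects $X$ with $d_X=3$ and $J\otimes X\cong X$. This number is defined by the fusion rules alone. For $\mu\in E^*$, let $\iota_\mu R\subset E$ denote the contraction of $R$ with $\mu$.

\begin{lem}\label{lem_count}
The invertible objects of $\cM(G_R,\phi)$ are the $J=[z,\mu,0]$ with $z\in Z$ and $\mu\in E^*$. If $z$ is nontrivial, then $N(J)=0$. If $z$ is trivial and $\mu$ is not, then
\[
N(J)=3^3\,|Z|\,\bigl(3^{4-\dim\iota_\mu R}-1\bigr).
\]
\end{lem}

\begin{proof}
By \eqref{eq_cent}, the simple objects of dimension less than $3^4$ are the $[z,\pi,0]$ with $z\in Z$. They fuse as in $\cZ(\Vect_{G_R})$, so
\[
[z,\mu,0]\otimes[z',\pi,0]=[zz',\mu\pi,0].
\]
This gives the first two claims.

For the last one, we count the $\pi$ of degree $3$ with $\mu\pi=\pi$. Their central characters are the forms $\chi$ of rank $2$ that annihilate $R$ and whose radical lies in $\ker\mu$. These are the forms $\chi=\mu\wedge\nu$, where $\nu$ is a nonzero element of $E^*\!/\langle\mu\rangle=(\ker\mu)^*$ that vanishes on $\iota_\mu R\subset\ker\mu$. There are $3^{4-\dim\iota_\mu R}-1$ of them. Each gives $3^3$ choices of $\pi$, and $z'$ is arbitrary.
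\end{proof}

\begin{thm}\label{thm_fusion}
There are isospectral strongly rational vertex operator algebras with nonisomorphic fusion rules.
\end{thm}

\begin{proof}
Take $L=0$, so that $\phi$ is trivial, and
\begin{align*}
R&=\langle e_1\wedge e_2+e_3\wedge e_4,\ e_1\wedge e_3-e_2\wedge e_4\rangle,\\
R'&=\langle e_1\wedge e_3+e_2\wedge e_4,\ e_1\wedge e_4+e_2\wedge e_5\rangle.
\end{align*}
Consider the combination of the two generators with coefficients $(t,u)\neq(0,0)$. For $R$ it has Pfaffian $t^2+u^2$, which is nonzero in $\F_3$. For $R'$ it equals
\[
e_1\wedge(te_3+ue_4)+e_2\wedge(te_4+ue_5),
\]
and the four vectors in this expression are linearly independent. So both subspaces are admissible. By Proposition~\ref{prop_iso}, the two vertex operator algebras are isospectral.

We have $\iota_{x_5}R=0$, whereas $\iota_\mu R'=0$ forces $\mu=0$. By Lemma~\ref{lem_count}, a nontrivial invertible object with $N(J)=3^3|Z|(3^4-1)$ exists for $R$ but not for $R'$.
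\end{proof}

\subsection{Time Reversal}

\begin{thm}\label{thm_chiral}
There are isospectral strongly rational vertex operator algebras $\V$ and $\V'$ such that $\Rep(\V)$ is time-reversal invariant, while the modular data of $\Rep(\V')$ are not. Both categories are twisted Drinfeld doubles of the same group of order $3^{14}$.
\end{thm}

\begin{proof}
Apply Example~\ref{ex_lattice} with $p=3$ to the vectors $v=(1,1,0,\dots,0)$ and $w=(4,0,\dots,0)$ of $E_8$, for which $u=1$ and $u=8$. For $K=K_v\oplus K_w$ and $L=E_8\oplus E_8$ we obtain
\[
\Gamma=\Z_9^2,\qquad Q(x,y)=\e\bigl((x^2-y^2)/9\bigr),\qquad\Gamma/I=\Z_3^2.
\]
Let $R=\langle e_1\wedge e_2+e_3\wedge e_4\rangle$ and $G=G_R$. Define surjections $G\to E\to\Z_3^2$ by
\[
\phi=(x_1,x_2),\qquad\phi'=(x_1,x_5).
\]
Then $\V=\V(G,\phi)$ and $\V'=\V(G,\phi')$ are isospectral by Proposition~\ref{prop_iso}. By Propositions~\ref{prop_DW} and~\ref{prop_voa}, their categories are twisted Drinfeld doubles of $G$.

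\emph{The category $\cM(G,\phi)$.} The map $\tau(x,y)=(y,x)$ inverts $Q$ and preserves $I$. The linear map
\[
e_1\mapsto-e_2,\quad e_2\mapsto-e_1,\quad e_3\mapsto e_4,\quad e_4\mapsto e_3,\quad e_5\mapsto e_5
\]
acts on $R$ by $-1$. So it induces an automorphism $\alpha$ of $G$, and $\phi\alpha=-\tau\phi$. By Lemma~\ref{lem_sym},
\[
\cM(G,\phi)^\rev\cong\cM(G,-\tau\phi)=\cM(G,\phi\alpha)\cong\cM(G,\phi).
\]

\emph{The category $\cM(G,\phi')$.} Suppose that a permutation $X\mapsto\bar X$ as in Section~\ref{sec_prel} exists. The only nonzero $\mu$ with $\iota_\mu R=0$ are $\pm x_5$. By Lemma~\ref{lem_count}, the maximum of $N$ over the nontrivial invertible objects is attained exactly at $J=[1,x_5,0]$ and $J^{-1}$. As the permutation preserves the fusion rules, $\bar J=J^{\pm1}$. It therefore preserves the set
\[
\Sigma=\{X\mid s_{X,J}=d_X\}=\{X\mid s_{X,J^{-1}}=d_X\}.
\]

The elements of $\Sigma$ are the simple objects $X=[g,\pi,(x,y)]$ with $x_5(g)=0$. For them $x\equiv x_1(g)$ and $y\equiv0$ modulo $3$. Since $g^3=1$, equation \eqref{eq_data} gives
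\[
\theta_X^3=Q(x,y)^3=\e(x_1(g)^2/3).
\]
So $\theta^3$ takes the value $\e(1/3)$ on $\Sigma$, but never the value $\e(-1/3)$. This contradicts $\theta_{\bar X}=\overline{\theta_X}$.
\end{proof}

\begin{cor}\label{cor_gauss}
There are a finite group $G$ and a $3$-cocycle $\omega$ for which the unitary modular tensor category $\cC=\cZ(\Vect_G^\omega)$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every $n\in\Z$ and every real-valued function $w$ of two variables, the sum $\sum_X w(d_X,\nu_2(X))\,\theta_X^n$ over the simple objects is real.
\item The modular data of $\cC$ are not time-reversal invariant. In particular, $\cC\not\cong\cC^\rev$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $\cC=\cM(G,\phi')$ from the previous proof, so that (b) holds. The character of a module determines its twist. By Proposition~\ref{prop_iso}, the multiset of pairs $(d_X,\theta_X)$ is thus the same for $\cC$ as for the time-reversal invariant category $\cM(G,\phi)$. So it is invariant under complex conjugation, and $\sum_Xw(d_X,0)\theta_X^n$ is real.

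A group of odd order has no nontrivial real conjugacy class and no nontrivial real irreducible character. Hence the unit is the only self-dual simple object of $\cC$, and $\nu_2(X)=0$ for all others. The sum in (a) therefore differs from the previous one by the real number $w(1,1)-w(1,0)$.
\end{proof}

\section{Example: Frobenius Groups}\label{sec_frob}

Finally, we apply the construction to the groups used in \cite{MS21}. Here the modular data are independent of $\phi$ as well.

Let $p$ and $\ell$ be odd primes with $p\mid\ell-1$. Let $G=H\rtimes\Z_p$ with $H=\Z_\ell$ be the nonabelian group of order $p\ell$. The conjugacy classes outside $H$ are the nontrivial cosets of $H$, and $C(g)=\langle g\rangle$ for $g\notin H$. Take $L=E_8$ and $K=K_v$ for a root $v$ in Example~\ref{ex_lattice}, so that
\[
\Gamma=\Z_{p^2},\qquad Q(x)=\e(x^2/p^2),\qquad\Gamma/I=\Z_p.
\]
There are $p-1$ surjections $\phi\colon G\to\Z_p$, all with kernel $H$.

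\begin{prop}\label{prop_same}
The irreducible modules of $\V(G,\phi)$ can be labelled in such a way that the characters and the modular data do not depend on $\phi$.
\end{prop}

\begin{proof}
Let $\Delta$ be the set of irreducible $\cP^G$-modules of quantum dimension $p$. These are the $\cP_{g,\pi}$ with $g\in H$, other than the invertible ones. Each $X=\cP_{g,\pi}\in\Delta$ is fixed by the linear characters of $G$. It thus gives a single module $M_X=M_{g,\pi,0}$, with character $\ch X\cdot\ch\V_L$.

For the remaining pairs $(g,\pi)$, either $g=1$ and $\pi$ is linear, or $g\notin H$. In both cases $\pi$ is the restriction of $\lambda_\phi$ for a unique $\lambda\in I$. Hence the remaining modules are
\[
M_x=M_{g,1,x},\qquad x\in\Gamma,
\]
where $g=1$ if $x\in I$, and otherwise the class of $g$ is determined by $\phi(g)=x+I$. This labels the irreducible modules by $\Delta\sqcup\Gamma$.

By Lemma~\ref{lem_free}, $f_{1,h}$ is the same for all $h\notin H$. So \eqref{eq_chP} shows that $\ch\cP_{1,\mu}$ is the same for all nontrivial linear $\mu$. Likewise, for $g\notin H$ the character of $\cP_{g,\pi}$ depends only on the number $\pi(g)$. In the $\lambda$-summand of $M_x$ in \eqref{eq_modules}, this number is $B(\lambda,x)^{-1}$. Hence $\ch M_x$ is independent of $\phi$ for all $x$. The twists are determined by the characters.

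It remains to compute $s$. For $g\notin H$, the module $\cP_{g,1}$ has quantum dimension $\ell$ and trivial twist. It therefore corresponds to an object $(g',1)$ of $\cZ(\Vect_G)$ with $g'\notin H$. The entry of $s$ between two such objects counts the commuting pairs in the product of their classes, and so equals $\ell$.

The entry between $(g',1)$ and an object of dimension $p$ is zero. Indeed, $g'$ commutes with no nontrivial element of $H$, and the irreducible characters of degree $p$ vanish outside $H$. As in \eqref{eq_data}, we obtain
\[
s_{M_x,M_y}=\begin{cases}B(x,y)&\text{if }x,y\in I,\\ \ell B(x,y)&\text{otherwise,}\end{cases}
\qquad
s_{M_x,M_X}=\begin{cases}p&\text{if }x\in I,\\0&\text{otherwise,}\end{cases}
\]
and $s_{M_X,M_Y}=s_{X,Y}$. None of these depends on $\phi$.
\end{proof}

The next statement is due to \cite{MS21}. We prove it in our parametrisation, which saves us from identifying the $3$-cocycles.

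\begin{prop}\label{prop_ineq}
If $\cM(G,\phi)$ and $\cM(G,\phi')$ are braided equivalent, then $\phi'=\pm\phi$.
\end{prop}

\begin{proof}
In both categories, the invertible objects $[1,\mu,0]$ form the Tannakian subcategory $\Rep(G/H)$. The double braiding with them assigns to $[g,\pi,x]$ the degree $gH\in G/H$. A braided equivalence preserves this subcategory. It thus sends degree $gH$ to degree $g^kH$, for some fixed $k$ prime to $p$.

The objects of trivial degree form the subcategory of $\cZ(\Vect_G)$ supported on $H$. Its de-equivariantisation by $\Rep(G/H)$ is $\cZ(\Vect_H)$, with $G/H$ acting by conjugation. Fix $g\notin H$. On the group $H\times\widehat H\cong\F_\ell^2$ of simple objects, $g$ acts with eigenvalues $t^{\pm1}$ for some $t\in\F_\ell^\times$ of order $p$. The equivalence induces an automorphism of this group that conjugates $g$ to $g^k$. Hence $t^k=t^{\pm1}$, and $k\equiv\pm1$ modulo $p$.

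By \eqref{eq_data}, the objects of degree $gH$ in $\cM(G,\phi)$ satisfy $\theta^p=\e(\phi(g)^2/p)$. As the equivalence preserves twists, $\phi(g)^2=\phi'(g^k)^2=\phi'(g)^2$ in $\Z_p$.
\end{proof}

\begin{thm}\label{thm_isotope}
For every $n$ there are $n$ strongly rational vertex operator algebras that have the same central charge and, under one labelling of their irreducible modules, the same characters and the same modular data, but whose categories of modules are pairwise inequivalent as braided tensor categories.
\end{thm}

\begin{proof}
Choose a prime $p>2n$ and, by Dirichlet's theorem, a prime $\ell\equiv1$ modulo $p$. There are $(p-1)/2\geq n$ surjections $\phi$ up to sign. The claim follows from Propositions~\ref{prop_voa}, \ref{prop_same} and~\ref{prop_ineq}.
\end{proof}

\begin{thebibliography}{BCPTZ26}

\bibitem[BCPTZ26]{BCPTZ26} J.~Berean-Dutcher, C.~C\'ordova, J.~Parra-Martinez, R.~Tuddenham and Z.~Zhu. Learning the Anyon Atlas. arXiv:2611.24752.

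\bibitem[BDM02]{BDM02} K.~Barron, C.~Dong and G.~Mason. Twisted sectors for tensor product vertex operator algebras associated to permutation groups. \emph{Comm. Math. Phys.} 227, 2002.

\bibitem[BJLP19]{BJLP19} M.~Bischoff, C.~Jones, Y.-M.~Lu and D.~Penneys. Spontaneous symmetry breaking from anyon condensation. \emph{J. High Energy Phys.}, 2019.

\bibitem[CKM24]{CKM24} T.~Creutzig, S.~Kanade and R.~McRae. Tensor categories for vertex operator superalgebra extensions. \emph{Mem. Amer. Math. Soc.} 295, 2024.

\bibitem[CM16]{CM16} S.~Carnahan and M.~Miyamoto. Regularity of fixed-point vertex operator subalgebras. arXiv:1603.05645.

\bibitem[DKP21]{DKP21} C.~Delaney, S.~Kim and J.~Plavnik. Zesting produces modular isotopes and explains their topological invariants. arXiv preprint, 2021.

\bibitem[DL93]{DL93} C.~Dong and J.~Lepowsky. \emph{Generalized Vertex Algebras and Relative Vertex Operators}. Birkh\"auser, 1993.

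\bibitem[DLM00]{DLM00} C.~Dong, H.~Li and G.~Mason. Modular-invariance of trace functions in orbifold theory and generalized moonshine. \emph{Comm. Math. Phys.} 214, 2000.

\bibitem[DNR21]{DNR21} C.~Dong, S.-H.~Ng and L.~Ren. Orbifolds and minimal modular extensions. arXiv preprint, 2021.

\bibitem[DRX17]{DRX17} C.~Dong, L.~Ren and F.~Xu. On orbifold theory. \emph{Adv. Math.} 321, 2017.

\bibitem[EG22]{EG22} D.~E.~Evans and T.~Gannon. Reconstruction and local extensions for twisted group doubles, and permutation orbifolds. \emph{Trans. Amer. Math. Soc.} 375, 2022.

\bibitem[GLM24]{GLM24} C.~Galindo, S.~Lentner and S.~M\"oller. Computing $G$-crossed extensions and orbifolds of vertex operator algebras. arXiv preprint, 2024.

\bibitem[GM24]{GM24} R.~Geiko and G.~W.~Moore. When does a three-dimensional Chern-Simons-Witten theory have a time reversal symmetry? \emph{Ann. Henri Poincar\'e} 25, 2024.

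\bibitem[HKL15]{HKL15} Y.-Z.~Huang, A.~Kirillov Jr.\ and J.~Lepowsky. Braided tensor categories and extensions of vertex operator algebras. \emph{Comm. Math. Phys.} 337, 2015.

\bibitem[H\"oh03]{Hoe03} G.~H\"ohn. Genera of vertex operator algebras and three-dimensional topological quantum field theories. \emph{Fields Inst. Commun.} 39, 2003.

\bibitem[Hua08]{Hua08} Y.-Z.~Huang. Rigidity and modularity of vertex tensor categories. \emph{Commun. Contemp. Math.} 10, 2008.

\bibitem[JF21]{JF21} T.~Johnson-Freyd. Galois action on VOA gauge anomalies. In \emph{Representation Theory, Mathematical Physics, and Integrable Systems}. Birkh\"auser, 2021.

\bibitem[Kir02]{Kir02} A.~Kirillov Jr. Modular categories and orbifold models. \emph{Comm. Math. Phys.} 229, 2002.

\bibitem[McR21]{McR21} R.~McRae. Twisted modules and $G$-equivariantization in logarithmic conformal field theory. \emph{Comm. Math. Phys.} 383, 2021.

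\bibitem[Mil64]{Mil64} J.~Milnor. Eigenvalues of the Laplace operator on certain manifolds. \emph{Proc. Nat. Acad. Sci. U.S.A.} 51, 1964.

\bibitem[MMS88]{MMS88} S.~D.~Mathur, S.~Mukhi and A.~Sen. On the classification of rational conformal field theories. \emph{Phys. Lett. B} 213, 1988.

\bibitem[MS21]{MS21} M.~Mignard and P.~Schauenburg. Modular categories are not determined by their modular data. \emph{Lett. Math. Phys.} 111, 2021.

\bibitem[Sun85]{Sun85} T.~Sunada. Riemannian coverings and isospectral manifolds. \emph{Ann. of Math.} 121, 1985.

\bibitem[WHL26]{WHL26} Y.-P.~Wang, Y.-t.~Huang and S.~Lee. The landscape of rational conformal field theories II: Constructing VOAs. arXiv:2612.49655.

\end{thebibliography}

\end{document}
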